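\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
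\newcommand{\Uin}{U^{\mathrm{in}}}
\allowdisplaybreaks

\begin{document}
\title[Adapted solutions with energy balance]{Probabilistically strong solutions with energy balance for the stochastic Euler and Hall-MHD equations from arbitrary finite-energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Euler equations on $\T^d$, $d\geq 2$, and the ideal Hall and electron magnetohydrodynamics equations on $\T^3$, driven by additive noise of trace class and by smooth transport noise. For every divergence-free datum in $L^2$ we construct a global weak solution that is adapted to the noise and obeys It\^o's energy balance path by path, as an inequality at all times and as an equality at almost all times. Moreover, each datum has either exactly one adapted solution satisfying the energy inequality, or infinitely many with distinct laws. The latter happens for a dense set of data.
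\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from physics and mathematics}
In models of turbulence, an additive random force represents the injection of energy, while a random transport term represents unresolved scales. The basic inviscid model is the Euler system. For a plasma at scales near the ion inertial length, its role is played by magnetohydrodynamics with the Hall term (Hall-MHD), and at smaller scales by electron MHD. For data of finite energy, the energy is the only coercive quantity known to be controlled in these systems.

One would like a global solution to have three properties.
\begin{itemize}
\item It solves the equation itself, with no defect measure.
\item It is probabilistically strong, that is, determined at each time by the past of the noise.
\item It never holds more energy than the datum and the noise have supplied.
\end{itemize}
The last property forces a weak solution to agree with a smooth one as long as the latter exists. The purpose of this paper is to show that all three can be achieved together, for every datum of finite energy.

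\subsection{Previous works}
Let $\T^d=\mathbb{R}^d/\mathbb{Z}^d$ and let $\PP$ be the Leray projection. Fix smooth divergence-free fields $\sigma_1,\dots,\sigma_K$ and independent Brownian motions $\beta^1,\dots,\beta^K$, and put $\cT_k=\PP(\sigma_k\cdot\nabla)\PP$. All unknowns below are divergence-free. The stochastic Euler equations, for $d\geq2$, read
\begin{equation}\label{E}
du+\PP\dv(u\otimes u)\,dt=\sum_k\cT_ku\circ d\beta^k+dW.
\end{equation}
For $d=3$ and a Hall parameter $\kappa>0$, the stochastic ideal Hall-MHD system is
\begin{equation}\label{H}
\begin{aligned}
du+\PP\dv(u\otimes u-b\otimes b)\,dt&=\sum_k\cT_ku\circ d\beta^k+dW_1,\\
db+\curl[\kappa\dv(b\otimes b)-u\times b]\,dt&=\sum_k\cT_kb\circ d\beta^k+dW_2,
\end{aligned}
\end{equation}
and the stochastic ideal electron MHD system is
\begin{equation}\label{M}
db+\curl\dv(b\otimes b)\,dt=\sum_k\cT_kb\circ d\beta^k+dW.
\end{equation}

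We write $U=u$, $U=(u,b)$ or $U=b$, respectively. Thus $U$ takes values in $\mathbb{R}^N$ with $N=d$, $6$ or $3$, and we call $u$ and $b$ its \emph{blocks}. Let $H$ be the space of $L^2$ fields with divergence-free blocks, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. The process $W$, which is $(W_1,W_2)$ in \eqref{H}, is an $H$-valued Wiener process with trace-class covariance $Q$, independent of $\beta$. We allow $Q=0$ and $K=0$. With $\cA=\frac12\sum_k\cT_k^2$ and a linear operator $\cL$ written out in Subsection \ref{S32}, all three systems have the It\^o form
\begin{equation}\label{main}
dU=[\cL(U\otimes U)+\cA U]\,dt+\sum_k\cT_kU\,d\beta^k+dW,\qquad U(0)=\Uin .
\end{equation}

For the deterministic Euler equations, DiPerna and Majda \cite{DM87} obtained measure-valued solutions for all data of finite energy. Under an energy inequality these satisfy weak-strong uniqueness \cite{BDS11}. Using the convex integration of De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}, Wiedemann \cite{W11} constructed weak solutions for all data, at the price of an initial upward jump of the energy. Sz\'ekelyhidi and Wiedemann \cite{SW12} obtained the energy inequality for a dense set of data. Admissible solutions of the Euler equations are also the subject of the recent preprint \cite{CZZ26}; see Remark \ref{scope}.

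With noise, smooth solutions exist locally in time \cite{GV14}. The global results known to us fall into three groups.
\begin{itemize}
\item Breit and Moyo \cite{BM21} and Hofmanov\'a, Zhu and Zhu \cite{HZZ22} constructed dissipative martingale solutions for general data. These satisfy an energy inequality, but they carry a defect measure and are probabilistically weak.
\item Probabilistic convex integration, developed in \cite{BFH20a,HZZ24}, gives probabilistically strong solutions for every datum in $L^2$. See \cite{HZZ23} for the Navier--Stokes equations and \cite{CDZ24}, which also covers the Euler equations. These constructions do not provide the energy inequality.
\item Solutions with controlled energy or with H\"older regularity were built in \cite{HZZ22,HLP24,LLZ25} and most recently in \cite{LZ26,CZ26}. To our knowledge, these constructions do not start from an arbitrary prescribed datum.
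\end{itemize}
For general data and the noises considered here, we know of no construction of weak solutions to \eqref{E} with the energy inequality, even in the probabilistically weak sense.

For the Hall systems, global weak solutions are available in the presence of viscosity and resistivity \cite{CDL14}. Without resistivity the Cauchy problem can be ill-posed even in Sobolev spaces of high order \cite{JO22}. Dai and Liu \cite{DL19} constructed non-conservative solutions of deterministic ideal electron MHD, and they recorded existence for general data as an open question; see also \cite{D24}.

Our starting point is the work of Yamazaki \cite{Y22} on the stochastic surface quasi-geostrophic equations. Following \cite{BSV19}, he performs convex integration on the equation for a potential of the unknown. He keeps the scheme adapted by averaging the stress over the past, freezing it at grid times, and carrying the waves along a flow that incorporates the noise. His solutions are designed to violate the energy inequality. We use the same devices to build solutions that satisfy it.

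\section{Statement of main results and ideas of the proof}

\subsection{Statement of main results}
Let $(\cF_t)_{t\geq0}$ be the augmented filtration generated by $(W,\beta)$, and fix $m>\frac d2+2$.

\begin{define}\label{adm}
An \emph{admissible solution} with datum $\Uin\in H$ is an $(\cF_t)$-adapted process $U$ with weakly continuous paths in $H$ such that, almost surely and for all $t\geq0$, the integral form of \eqref{main} holds in $H^{-m}$ and
\begin{equation}\label{EI}
\tfrac12\|U(t)\|^2\leq\tfrac12\|\Uin\|^2+\int_0^t\langle U,dW\rangle+\tfrac t2\Tr Q .
\end{equation}
\end{define}

\begin{theorem}\label{T1}
Consider any of the systems \eqref{E}, \eqref{H}, \eqref{M}. For every $\Uin\in H$ there exists an admissible solution on $[0,\infty)$ for which, almost surely, \eqref{EI} is an equality at almost every $t$.
\end{theorem}

By subtraction, this solution also satisfies the energy inequality between almost every time $s$ and every $t\geq s$. It coincides with a smooth solution as long as one exists (Proposition \ref{WS}), so it continues every local smooth solution to all times.

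\begin{theorem}\label{T2}
Consider any of the systems \eqref{E}, \eqref{H}, \eqref{M}. For each $\Uin\in H$ exactly one of the following holds.
\begin{enumerate}
\item There is only one admissible solution. Its paths are strongly continuous in $H$, \eqref{EI} is an equality for all $t$, and the Fourier--Galerkin approximations converge to it in $L^2(\Omega\times(0,T);H)$ for every $T$. It remains the only solution if Definition \ref{adm} is relaxed by allowing a larger probability space and a larger filtration for which $(W,\beta)$ is a Wiener process.
\item There are infinitely many admissible solutions with pairwise distinct laws.
\end{enumerate}
The set of data for which {\rm(2)} holds is dense in $H$.
\end{theorem}

In particular, one admissible solution that loses energy, even at a single random time, already implies non-uniqueness in law.

\begin{remark}\label{scope}
We claim no novelty for \eqref{E} without noise. We have not compared our arguments with those of \cite{CZZ26}, and the deterministic steps may overlap. For \eqref{H} and \eqref{M} the theorems appear to be new even without noise, and they answer the existence question in \cite{DL19}.

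Our solutions have no spatial regularity beyond $L^2$, and we prove no local energy inequality. The proof uses that the noise is affine in $U$. It says nothing about Leray--Hopf solutions of the viscous equations.
\end{remark}

\subsection{Difficulties and how they are overcome}
Three obstacles separate the known constructions from Theorem \ref{T1}.
\begin{enumerate}[(A)]
\item The usual compactness argument changes the probability space, and adaptedness to the noise is lost.
\item Convex integration adds energy, so it needs a gap in \eqref{EI}. By weak-strong uniqueness there is no gap while a smooth solution exists. If one opens, it does so at an unknown random time and may be arbitrarily small there.
\item The right side of \eqref{EI} contains an It\^o integral of the solution. A perturbation changes it by an amount that is small only in probability, whereas \eqref{EI} must hold almost surely.
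\end{enumerate}
We deal with them as follows.
\begin{enumerate}[(A)]
\item We replace $U\otimes U$ by a matrix measure $F\geq U\otimes U$ and take weak limits in the variable $\omega$ as well. The adapted relaxed solutions then form a nonempty compact convex set $\cS$ on the given probability space. For convex solution sets in deterministic problems see, e.g., \cite{EL24}.
\item We leave a relaxed solution unchanged until its energy defect first reaches $\epsilon$. At that time we start a second relaxed solution that discards the defect; restarting is familiar from selection arguments such as \cite{BFH20b}. Mixing the second solution into the first with a small weight opens a gap of deterministic size. The stress is already small before this time, and convex integration removes it afterwards. Baire's theorem, used for such purposes in \cite{DS09,DS10,BFH20a}, then applies to all of $\cS$.
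\item We allow the perturbation to fail with small probability. At the first failure we stop and restart, which keeps us inside $\cS$.
\end{enumerate}
The perturbation follows the design of \cite{Y22} described above. The potential is here the magnetic vector potential, and the flow is that of the transport noise. The wave profiles are concentrated, as in \cite{BV19,MS18}, so that their interaction with the background is small in $L^1$.

Section \ref{S3} collects preliminaries and Section \ref{S4} proves the theorems. The Galerkin arguments and weak-strong uniqueness are in the Appendix.

\section{Preliminaries}\label{S3}

\subsection{Notations and assumptions}
We write $\|\cdot\|_s$ for the $H^s$ norm and $P_n$ for the projection onto frequencies of size at most $n$. The operator $\PP$ acts on each block and fixes constants, and $\PP_0f=\PP f-\int f\,dx$. Matrices are symmetric of size $N\times N$ unless stated otherwise, and $|\cdot|$ is the Frobenius norm.

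For a matrix-valued distribution $F$ put
\[
e(F)=\tfrac12\langle F,\Id\rangle,\qquad\text{so that}\qquad e(U\otimes U)=\tfrac12\|U\|^2 .
\]
We write $F\geq0$ if $\zeta\cdot F\zeta\geq0$ for all $\zeta\in\mathbb{R}^N$. Such an $F$ is a measure, and $\|F\|_{2-m}\lesssim e(F)$. The set
\begin{equation}\label{cone}
\{(U,F)\in H\times H^{2-m}:\ F\geq U\otimes U\}
\end{equation}
is closed and convex.

Adapted processes are functionals of the noise, so we may take $(\Omega,\cF_\infty,\bP)$ to be the completed canonical space of $(W,\beta)$. The filtration is right-continuous. We set $\bm=\bP\otimes e^{-t}dt$, and ``a.e.'' refers to this measure. For a sequence of random variables, $o(1)$ means convergence to zero in probability.

Let $Z_k=\sigma_k\cdot\nabla$, $C_k=[\PP,Z_k]$ and $\cM_\ell=e^{\ell\Delta}$. The operators $Z_k$ and $\cT_k$ are skew-symmetric, annihilate constants, and produce fields of mean zero. The second assertion of the next lemma is a double commutator estimate of the kind used in \cite{PS18}.

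\begin{lemma}\label{comm}
The operator $C_k$ is bounded on every $H^s$. The operators $[\cM_\ell,\cT_k]$ and $[[\cM_\ell,\cT_k],\cT_k]$ are bounded on $H$ uniformly in $\ell\in(0,1]$, and they tend to zero strongly as $\ell\to0$.
\end{lemma}

\begin{proof}
We use two facts about matrix pseudodifferential operators of class $S^0_{1,0}$ on $\T^d$ (see \cite[Chapter 4]{RT10}). A bounded family of them is uniformly bounded on each $H^s$. Its commutators with the scalar first-order operator $Z_k$ again form a bounded family.

Now $\PP$ and $\PP\cM_\ell$ form a bounded family, and $[A,\cT_k]=\PP[A,Z_k]\PP$ whenever $A=\PP A\PP$. This gives the bounds. The convergence is clear on smooth fields and follows on $H$ by density.
\end{proof}

By \cite[Chapters 4 and 6]{K90}, the equation $dX_t=-\sum_k\sigma_k(X_t)\circ d\beta^k$ generates an adapted flow of volume-preserving diffeomorphisms, and $t\mapsto X_t^{\pm1}$ is almost surely continuous in $C^\infty$. Put $\Phi_{s,t}=X_s\circ X_t^{-1}$. For smooth $w$, the field $\hat w(t)=w\circ\Phi_{s,t}$ solves
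\begin{equation}\label{transport}
d\hat w=\tfrac12\sum_kZ_k^2\hat w\,dt+\sum_kZ_k\hat w\,d\beta^k,\qquad \hat w(s)=w .
\end{equation}
Lift the maps to $\mathbb{R}^d$. For fixed $T$, uniform continuity gives, almost surely,
\begin{equation}\label{deltah}
\delta_h:=\sup\{\|\Phi_{s,t}-\mathrm{id}\|_{C^1}:\ 0\leq s\leq t\leq T,\ t-s\leq h\}\to0\qquad\text{as }h\to0 .
\end{equation}

\subsection{Convex integration}\label{S32}
We factor $\cL=\mathcal{C}\cL_0$, where $\mathcal C$ acts as $\PP$ on the velocity block and as $\curl$ on the magnetic block. For \eqref{E} and \eqref{M} we have $\cL_0F=-\dv F$. For \eqref{H} we split $F$ into $3\times3$ blocks $F^{ab}$, put $F^\times_i=\sum_{j,l}\varepsilon_{ijl}F^{12}_{jl}$, and set
\[
\cL_0F=\big(-\dv(F^{11}-F^{22}),\ F^\times-\kappa\dv F^{22}\big).
\]
Thus $\cL_0$ is the first-order operator that drives the velocity and the magnetic vector potential. Direct computation gives
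\begin{equation}\label{structure}
\cL(\phi\Id)=0\ \text{ for scalar }\phi,\qquad\langle\cL(U\otimes U),U\rangle=0\ \text{ for smooth }U\in H .
\end{equation}
Moreover, $\cL_0$ differentiates only through the divergence of diagonal blocks. Hence, for a vector field $\zeta$ and a scalar function $\phi$,
\begin{equation}\label{shear}
\cL_0(\phi\,\zeta\otimes\zeta)=\phi\,\cL_0(\zeta\otimes\zeta)\qquad\text{if every block of $\zeta$ is orthogonal to }\nabla\phi .
\end{equation}

\begin{lemma}[Inverse divergence]\label{inv}
There are bounded linear operators $\cB_0,\cB$ from $H^{-1}$ to matrix fields in $L^2$ such that $\cL\cB_0\cL_0F=\cL F$ for all smooth $F$, and $\cL\cB g=g$ whenever the blocks of $g$ are divergence-free and of mean zero.
\end{lemma}

\begin{proof}
The operator $(\mathcal Rg)_{ij}=\Delta^{-1}(\partial_ig_j+\partial_jg_i-\delta_{ij}\dv g)$ maps $H^{-1}$ to $L^2$, and $\dv\mathcal Rg=g-\int g$. For \eqref{E} and \eqref{M} put $\cB_0=-\mathcal R$. For \eqref{H} let $\cB_0(g_1,g_2)$ have the blocks
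\[
F^{22}=-\kappa^{-1}\mathcal Rg_2,\qquad F^{11}=F^{22}-\mathcal Rg_1,\qquad F^{12}=0 .
\]
In each case $\cL_0\cB_0g=g-\int g$. The mean of $\cL_0F$ lies in the magnetic block, where $\curl$ annihilates it. This proves the first identity. To obtain $\cB$, apply $\curl(-\Delta)^{-1}$ to the magnetic block of $g$ and then apply $\cB_0$.
\end{proof}

The next lemma is a form of Nash's decomposition; cf.\ \cite{DS17}.

\begin{lemma}[Geometric lemma]\label{geo}
Every smooth positive definite matrix field $R$ on $\T^d$ is a finite sum
\[
R=\sum_ia_i^2\,\zeta_i\otimes\zeta_i,\qquad a_i\in C^\infty(\T^d),\quad\zeta_i\in\mathbb{Q}^N .
\]
There are vectors $\xi_i\in\mathbb{Z}^d\setminus\{0\}$, orthogonal to each block of $\zeta_i$, any two of which are equal or linearly independent.
\end{lemma}

\begin{proof}
Let $\epsilon>0$ and $c=\epsilon/(2N)$. In the standard basis, every symmetric matrix satisfies
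\[
A=\sum_{i<j}\sum_\pm\big(c\pm\tfrac12A_{ij}\big)(\mathbf e_i\pm\mathbf e_j)^{\otimes2}+\sum_i\big(A_{ii}-2(N-1)c\big)\mathbf e_i^{\otimes2},
\]
and the coefficients are positive for $A$ near $\epsilon\Id$. Given $x_0$, take $\epsilon$ below the least eigenvalue of $R(x_0)$. Approximate $R(x_0)-\epsilon\Id$ by a sum $A_0$ of tensors $\zeta\otimes\zeta$ with rational $\zeta$, and apply the formula to $R(x)-A_0$ near $x_0$. Patch the local decompositions with smooth functions whose squares sum to one.

Finally, one rational vector in dimension $d\geq2$, or two in dimension three, have a nonzero integer normal. Choose one representative for each direction.
\end{proof}

We also use the following estimate. Let $\varphi$ be smooth, $1$-periodic and of mean zero. Let $\xi\in\mathbb{Z}^d\setminus\{0\}$ and $\lambda\in\mathbb{N}$, and let $\Phi$ be a volume-preserving diffeomorphism. Then
\begin{equation}\label{osc}
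\|c\,\varphi(\lambda\xi\cdot\Phi)\|_{-1}\leq C\big(\varphi,\xi,\|\nabla(\Phi^{-1})\|_{L^\infty}\big)\,\lambda^{-1}\|c\|_{C^1}.
\end{equation}
To see this, pair with a test function, change variables by $\Phi$, and integrate by parts once.

\section{Proofs of Theorems \ref{T1}--\ref{T2}}\label{S4}

Fix $\Uin\in H$ and a number $E_0\geq\frac12\|\Uin\|^2$. Strict inequality is needed only for the density statement in Theorem \ref{T2}. For an adapted, weakly continuous process $U$, define the available energy and the defect by
\[
\cE_U(t)=E_0+\int_0^t\langle U,dW\rangle+\tfrac t2\Tr Q,\qquad D_U(t)=\cE_U(t)-\tfrac12\|U(t)\|^2 .
\]

\begin{define}\label{rel}
Let $\tau$ be a stopping time, possibly infinite. A \emph{relaxed solution on $[0,\tau]$} consists of an adapted, weakly continuous $H$-valued process $U$ and a progressively measurable $H^{2-m}$-valued matrix process $F$ such that
\begin{enumerate}
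\item[(R1)] almost surely, for all finite $t\leq\tau$,
\[
U(t)=\Uin+\int_0^t(\cL F+\cA U)\,ds+\sum_k\int_0^t\cT_kU\,d\beta^k+W(t)\quad\text{in }H^{-m};
\]
\item[(R2)] $F\geq U\otimes U$ and $e(F)\leq\cE_U$ a.e.\ on $\{t<\tau\}$.
\end{enumerate}
We denote by $\cS$ the set of relaxed solutions with $\tau=\infty$.
\end{define}

The paths of $D_U$ are upper semicontinuous. Hence (R2) implies that, almost surely, $D_U(t)\geq0$ for \emph{all} finite $t\leq\tau$. In particular, when $E_0=\frac12\|\Uin\|^2$, a process $U$ is an admissible solution if and only if $(U,U\otimes U)\in\cS$.

For $(U,F)\in\cS$, the local martingale in $\cE_U$ is bounded below on bounded time intervals. Fatou's lemma gives $\EE\|U(t)\|^2\leq2E_0+t\Tr Q$. So this local martingale is a square-integrable martingale, and Doob's inequality yields
\begin{equation}\label{moment}
\EE\,\cE_U(t)=E_0+\tfrac t2\Tr Q,\qquad\EE\sup_{t\leq T}\cE_U(t)^2\leq C(E_0,Q)(1+T)^2 .
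\end{equation}
Thus $\cS$ is a bounded subset of the separable Hilbert space $\cX$ of progressively measurable elements of $L^2(\bm;H\times H^{2-m})$. We give $\cS$ the weak topology of $\cX$, which is metrizable on bounded sets. The next two results are proved in the Appendix.

\begin{proposition}\label{compact}
\begin{enumerate}
\item Let $(U,F)$ be a relaxed solution on $[0,\tau]$. There is $(U',F')\in\cS$ that equals $(U,F)$ on $[0,\tau]$ and satisfies
\[
e(F')\leq\cE_{U'}-D_U(\tau)\quad\text{a.e.\ on }\{t>\tau\}.
\]
We call it a \emph{restart at $\tau$}. In particular, taking $\tau=0$ shows that $\cS\neq\emptyset$.
\item The set $\cS$ is convex and compact. It contains every weak limit point of $(U^n,U^n\otimes U^n)$, where $U^n$ are the Fourier--Galerkin approximations. The affine map $U\mapsto\cE_U$ is weakly continuous with values in $L^2(\bm)$.
\end{enumerate}
\end{proposition}

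\begin{lemma}\label{linear}
Let $\rho\leq T$ be a stopping time and let $z_\rho\in L^2(\Omega;H)$ be $\cF_\rho$-measurable. Let $f,r_k\in L^2(\Omega\times(0,T);H)$ be progressively measurable, and let $\Psi$ be a bounded operator on $H$. There is an adapted, weakly continuous $H$-valued solution on $[\rho,T]$ of
\[
dz=\Big(\cA z+f+\sum_k\cT_kr_k\Big)dt+\sum_k(\cT_kz+r_k)\,d\beta^k+\Psi\,dW,\qquad z(\rho)=z_\rho,
\]
which satisfies
\[
\EE\sup_{[\rho,T]}\|z\|^2\lesssim_T\EE\|z_\rho\|^2+\EE\int_\rho^T\Big(\|f\|^2+\sum_k\|r_k\|^2\Big)dt+\|\Psi Q^{1/2}\|_{HS}^2 .
\]
\end{lemma}

We measure the size of the stress $F-U\otimes U$ by
\[
I(U,F)=\int\big(e(F)-\tfrac12\|U\|^2\big)\,d\bm .
\]
On $\cS$ this functional is nonnegative and upper semicontinuous. It vanishes exactly when $F=U\otimes U$ a.e. The convex integration step is the following statement.

\begin{proposition}\label{step}
Let $(U,F)\in\cS$, let $\rho$ be a stopping time, and let $\theta>0$ be a constant such that
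\begin{equation}\label{gap}
e(F)\leq\cE_U-\theta\quad\text{a.e.\ on }\{t>\rho\}.
\end{equation}
Then there are $(U_n,F_n)\to(U,F)$ in $\cS$ with
\[
\lim_{n\to\infty}I(U_n,F_n)=\int_{\{t<\rho\}}\big(e(F)-\tfrac12\|U\|^2\big)\,d\bm .
\]
\end{proposition}

It implies a density statement in which no gap is assumed. For $a\in[0,\infty]$ let
\[
\cS_a=\{(U,F)\in\cS:\ e(F)=\cE_U\text{ a.e.\ on }\{t<a\}\},
\]
so that $\cS_0=\cS$. By \eqref{structure} and Proposition \ref{compact}, the map
\[
\Pi_a(U,F)=\Big(U,\ F+\tfrac2N1_{\{t<a\}}\big(\cE_U-e(F)\big)\Id\Big)
\]
is a continuous retraction of $\cS$ onto $\cS_a$. Hence $\cS_a$ is nonempty and compact.

\begin{proposition}\label{hp}
For every $a\in[0,\infty]$, the pairs with $F=U\otimes U$ form a dense $G_\delta$ subset of $\cS_a$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{hp} assuming Proposition \ref{step}]
Let $(U,F)\in\cS_a$ and $\epsilon>0$, and define
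\begin{equation}\label{rho}
\rho=\inf\{t\geq0:\ D_U(t)\geq\epsilon\}.
\end{equation}
We claim that $\rho$ is a stopping time and that $D_U(\rho)\geq\epsilon$ on $\{\rho<\infty\}$. The continuous adapted processes $D^n=\cE_U-\frac12\|P_nU\|^2$ decrease to $D_U$. Their hitting times $\rho_n$ of $[\epsilon,\infty)$ therefore increase to a stopping time $\rho_\infty\leq\rho$. If $\rho_\infty<\infty$, then $D^j(\rho_\infty)=\lim_nD^j(\rho_n)\geq\epsilon$ for every $j$. Hence $D_U(\rho_\infty)\geq\epsilon$ and $\rho_\infty=\rho$, which proves the claim.

Let $(U',F')$ be a restart at $\rho$. For $\vartheta\in(0,1)$ consider
\[
(1-\vartheta)(U,F)+\vartheta(U',F')\in\cS .
\]
This pair agrees with $(U,F)$ up to $\rho$. Since $\cE_U$ is affine in $U$, it satisfies \eqref{gap} with $\theta=\vartheta\epsilon$. Before $\rho$ we have $e(F)-\frac12\|U\|^2\leq D_U<\epsilon$ a.e. By Proposition \ref{step}, the pair lies in the closure of $\{I<2\epsilon\}$. Letting $\vartheta\to0$, so does $(U,F)$. As $\epsilon$ is arbitrary, there are $(U_n,F_n)\to(U,F)$ in $\cS$ with $I(U_n,F_n)\to0$.

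The functional $I\circ\Pi_a-I=\int_{\{t<a\}}(\cE_U-e(F))\,d\bm$ is continuous on $\cS$ and vanishes on $\cS_a$. Therefore $\Pi_a(U_n,F_n)\to(U,F)$ in $\cS_a$ and $I(\Pi_a(U_n,F_n))\to0$. Thus the open sets $\{I<1/j\}\cap\cS_a$ are dense in the compact metrizable space $\cS_a$. Baire's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $E_0=\frac12\|\Uin\|^2$ and $a=\infty$ in Proposition \ref{hp}. We obtain $(U,U\otimes U)\in\cS_\infty$. This $U$ is admissible, and $\frac12\|U\|^2=\cE_U$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The functional $J(U,F)=\int e(F)\,d\bm$ is linear and continuous. By \eqref{moment}, $J\leq\bar E:=E_0+\frac12\Tr Q$ on $\cS$, with equality exactly on $\cS_\infty$. Take $E_0=\frac12\|\Uin\|^2$ and distinguish two cases.

\emph{Case A: for some $(U,F)\in\cS$, the event $\{\sup_tD_U(t)>0\}$ has positive probability.} For small $\epsilon$, the time \eqref{rho} is finite with positive probability, and a restart there has $J<\bar E$. By convexity, $J(\cS)$ is an interval of positive length. By Proposition \ref{hp} with $a=0$, the numbers $\frac12\int\|U\|^2d\bm$ with $U$ admissible are dense in this interval. They depend only on the law of $U$, so (2) holds.

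\emph{Case B: $D_U\equiv0$ almost surely, for every $(U,F)\in\cS$.} Then (R2) forces $F=U\otimes U$, and $\int\|U\|^2d\bm=2\bar E$ throughout $\cS$. A nonempty convex subset of a sphere in a Hilbert space is a single point. So $\cS=\{(U,U\otimes U)\}$. The paths of $U$ are weakly continuous and have continuous norm, hence are strongly continuous. The Galerkin approximations converge weakly to $U$ by Proposition \ref{compact}. They satisfy $\int\|U^n\|^2d\bm\leq2\bar E$ by \eqref{galE}, so they converge strongly.

Now let $\tilde U$ be a solution for a larger filtration. The first bound obtained from Fatou's lemma above, and hence \eqref{moment}, holds for it too. Future increments of the noise are independent of the larger filtration. Hence $\EE[\,\cdot\,|\cF_\infty]$ maps processes adapted to it to $(\cF_t)$-adapted ones. This operation commutes with the integrals in (R1) and in $\cE_{\tilde U}$, as one checks on step processes. By Jensen's inequality and the modification in Subsection \ref{A1}, $\EE[(\tilde U,\tilde U\otimes\tilde U)|\cF_\infty]$ belongs to $\cS$. Thus $\EE[\tilde U|\cF_\infty]=U$, and
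\[
\int\|\tilde U-U\|^2d\bm=\int\|\tilde U\|^2d\bm-2\bar E\leq0 .
\]
This proves (1). The two alternatives clearly exclude each other.

\emph{Density.} Let $\Uin\in H$ and $\epsilon>0$, and now take $E_0=\frac12\|\Uin\|^2+\epsilon$. Applying $\Pi_1$ to a restart at time $0$ gives an element of $\cS_1$ with $J<\bar E$. By Proposition \ref{hp}, there is $(U,U\otimes U)\in\cS_1$ with $J<\bar E$. Thus $D_U=0$ a.e.\ on $\{t<1\}$, and $Y=\int_1^\infty e^{-t}D_U\,dt$ is positive with some probability $p>0$. Almost surely,
\[
\|U(s)-\Uin\|^2\leq2\cE_U(s)-2\langle U(s),\Uin\rangle+\|\Uin\|^2\to2\epsilon\qquad\text{as }s\to0 .
\]
Choose $s\in(0,1)$ such that $D_U(s)=0$ almost surely and $\bP(\|U(s)-\Uin\|^2>3\epsilon)<p$. The event $\{\bP(Y>0\,|\,\cF_s)>0\}$ has probability at least $p$. So with positive probability,
\begin{equation}\label{past}
\|U(s)-\Uin\|^2\leq3\epsilon\quad\text{and}\quad\bP(Y>0\,|\,\cF_s)>0 .
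\end{equation}

Freeze the noise on $[0,s]$ and regard $U(s+\cdot)$ as a functional of the increments after $s$. These increments form an independent copy of the noise. The stochastic integrals are almost sure limits of Riemann sums along a subsequence, so Fubini's theorem applies to them. It shows that, for almost every frozen past, $U(s+\cdot)$ is an admissible solution with the deterministic datum $U(s)$. Its defect is $D_U(s+\cdot)-D_U(s)=D_U(s+\cdot)$. If the past satisfies \eqref{past}, this datum falls under Case A and lies within $\sqrt{3\epsilon}$ of $\Uin$.
\end{proof}

\subsection{Proof of Proposition \ref{step}}
Fix $T>0$. We work on $[0,T]$ until the last step.

\subsubsection{The waves}
A \emph{step stress} is a process $\hat R=\sum_jR_j1_{(t_j,t_{j+1}]}$, where $(t_j)$ is a deterministic finite partition of $[0,T]$. Each $R_j$ is required to be $\cF_{t_j}$-measurable and to take finitely many values. Each value is either zero or a smooth positive definite matrix field.

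\begin{proposition}\label{waves}
For every step stress $\hat R$ there is a sequence of tuples $(\chi,v,r_1,\dots,r_K,S)$, whose index we suppress, with the following properties.
\begin{enumerate}
\item The function $\chi:[0,T]\to[0,1]$ is deterministic and tends to $1$ in measure.
\item The processes $v$ and $r_k$ are continuous and adapted in $H$, and they are bounded by a deterministic constant depending only on $\hat R$ and $(\sigma_k)$. The matrix process $S$ is continuous and adapted in $L^1$. All of them vanish wherever $\hat R=0$, in particular at $t=0$.
\item They solve
\begin{equation}\label{veq}
dv=\Big[\cL(v\otimes v+S-\chi^2\hat R)+\cA v+\sum_k\cT_kr_k\Big]dt+\sum_k(\cT_kv+r_k)\,d\beta^k .
\end{equation}
\item Along the sequence,
\begin{equation}\label{vest}
\sup_{[0,T]}\Big(\|v\|_{L^1}+\sum_k\|r_k\|+\|S\|_{L^1}+\|v\otimes v-\chi^2\hat R\|_{2-m}\Big)=o(1).
\end{equation}
\end{enumerate}
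\end{proposition}

\begin{proof}
We use parameters $\mu,h\in(0,1)$ and $\lambda\in\mathbb{N}$. Refine the partition into windows of length at most $h$. Let $\chi$ be smooth, vanish near the endpoints of all windows, and equal $1$ outside a set of measure at most $h$.

Fix a window with left endpoint $s$, contained in $[t_j,t_{j+1}]$, and a nonzero value $R_*$ of $R_j$. We define the processes on this window and on the event $\{R_j=R_*\}$. This event belongs to $\cF_s$, and $\chi$ vanishes near the endpoints, so the pieces can be added together. Where $R_j=0$ all processes are zero.

\emph{Definition.} Apply Lemma \ref{geo} to $R_*$. Choose smooth $1$-periodic functions $\psi_i$ with pairwise disjoint supports and
\[
\int_0^1\psi_i=0,\qquad\int_0^1\psi_i^2=1,\qquad\int_0^1|\psi_i|\leq\mu .
\]
With $\Phi=\Phi_{s,t}$ and $\phi_i=\psi_i(\lambda\xi_i\cdot\Phi)$, set
\[
\hat w=\sum_i(a_i\circ\Phi)\,\zeta_i\,\phi_i,\qquad v=\chi\,\PP_0\hat w,\qquad r_k=\chi\,\PP Z_k(1-\PP)\hat w=\chi\,C_k(1-\PP)\hat w .
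\]
The field $\hat w$ solves \eqref{transport}. Since $\Phi$ preserves volume, $\|\phi_i\|_{L^2}=1$ and $\|\phi_i\|_{L^1}\leq\mu$. The deterministic bounds in (2) follow from this and Lemma \ref{comm}. Also
\begin{equation}\label{cross}
\|\phi_i\phi_{i'}\|_{L^1}\leq\mu^2\qquad(i\neq i').
\end{equation}
Indeed, the product vanishes if $\xi_i=\xi_{i'}$. Otherwise $x\mapsto(\lambda\xi_i\cdot x,\lambda\xi_{i'}\cdot x)$ carries Lebesgue measure on $\T^d$ to Lebesgue measure on $\T^2$.

In the rest of the proof, implicit constants depend only on $\hat R$ and on the equation. The symbol $O(\lambda^{-1})$ denotes a quantity bounded by $C(\omega,\mu,h)/\lambda$ uniformly in time, with $C(\omega,\mu,h)$ almost surely finite. We write
\[
\varepsilon=\mu+\delta_h+O(\lambda^{-1}),
\]
and we state the estimates on the event $\{\delta_h\leq\frac1{2d}\}$.

\emph{The divergence error.} Apply the matrix $(\nabla\Phi)^{-1}$ to each block of $\zeta_i$ and call the result $\tilde\zeta_i$. By the chain rule, each block of $\tilde\zeta_i$ is orthogonal to $\nabla(\xi_i\cdot\Phi)$. The field $\tilde w=\sum_ia_i\tilde\zeta_i\phi_i$ satisfies
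\[
\|\hat w-\tilde w\|\lesssim\delta_h,\qquad\|\tilde w\|_{L^1}\lesssim\mu,\qquad\dv\tilde w=\sum_i\phi_i\dv(a_i\tilde\zeta_i),
\]
where the divergence is taken blockwise. By \eqref{osc}, the $H^{-1}$ norms of $\hat w$, $\tilde w$ and $\dv\tilde w$ are $O(\lambda^{-1})$. Since $\|(1-\PP_0)\tilde w\|\lesssim\|\dv\tilde w\|_{-1}+\|\tilde w\|_{-1}$, we obtain
\begin{equation}\label{div}
\|\PP_0\hat w-\tilde w\|+\|(1-\PP)\hat w\|\lesssim\varepsilon .
\end{equation}
Consequently $\|v\|_{L^1}+\sum_k\|r_k\|\lesssim\varepsilon$.

\emph{The oscillation error.} Define
\[
R_{\rm osc}=\sum_ia_i^2\,\tilde\zeta_i\otimes\tilde\zeta_i\,(\phi_i^2-1),\qquad R_{\rm rem}=\PP_0\hat w\otimes\PP_0\hat w-R_*-R_{\rm osc},
\]
so that $v\otimes v=\chi^2(R_*+R_{\rm osc}+R_{\rm rem})$. Expand $\tilde w\otimes\tilde w$ and use \eqref{cross}, \eqref{div} and $|\tilde\zeta_i-\zeta_i|\lesssim\delta_h$. This gives $\|R_{\rm rem}\|_{L^1}\lesssim\varepsilon+\varepsilon^2$. By \eqref{shear},
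\[
\cL_0R_{\rm osc}=\sum_i(\phi_i^2-1)\,\cL_0(a_i^2\,\tilde\zeta_i\otimes\tilde\zeta_i).
\]
The profile $\psi_i^2-1$ has mean zero, so \eqref{osc} gives
\[
\|R_{\rm osc}\|_{-1}+\|\cL_0R_{\rm osc}\|_{-1}=O(\lambda^{-1}).
\]
In particular $\|v\otimes v-\chi^2R_*\|_{2-m}\lesssim\varepsilon+\varepsilon^2$.

\emph{The transport error.} We use the identity
\[
\PP Z_k^2-\cT_k^2=C_k\big(Z_k(1-\PP)-C_k\big)+\cT_k\,\PP Z_k(1-\PP),
\]
which follows from $\PP Z_k(1-\PP)=C_k(1-\PP)$ and $(1-\PP)Z_k=Z_k(1-\PP)-C_k$. Together with \eqref{transport}, it gives
\[
dv=\Big(g+\cA v+\sum_k\cT_kr_k\Big)dt+\sum_k(\cT_kv+r_k)\,d\beta^k,
\]
where
\[
g=\chi'\,\PP_0\hat w+\tfrac12\sum_k\Big[\chi\,C_k\big(Z_k(1-\PP)-C_k\big)\hat w-\cT_kr_k\Big].
\]
The blocks of $g$ are divergence-free and of mean zero, because $C_k(Z_k(1-\PP)-C_k)=\PP Z_k(1-\PP)Z_k$. By Lemma \ref{comm} and \eqref{div},
\[
\|g\|_{-1}\lesssim\|(1-\PP)\hat w\|+(1+|\chi'|)\|\hat w\|_{-1}\lesssim\varepsilon .
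\]

\emph{Conclusion.} Put
\[
S=\cB g-\chi^2\big(R_{\rm rem}+\cB_0\cL_0R_{\rm osc}\big).
\]
Lemma \ref{inv} gives $\cL(v\otimes v+S-\chi^2R_*)=g$, which proves \eqref{veq}. It also gives $\|S\|_{L^1}\lesssim\varepsilon+\varepsilon^2$. For the $n$-th term of the sequence take $\mu=h=1/n$. Then take $\lambda$ so large that all terms $O(\lambda^{-1})$ are below $1/n$ with probability at least $1-1/n$. In view of \eqref{deltah}, this proves \eqref{vest}.
\end{proof}

\subsubsection{Mollification}
We return to the pair $(U,F)$ of Proposition \ref{step} and replace $\rho$ by $\rho\wedge T$. Suprema in time are now taken over $(\rho,T]$, and are zero if this interval is empty.

Put $U_\ell=\cM_\ell U$ and $F_\ell=\cM_\ell F$. The heat kernel is a probability density, so $F_\ell\geq U_\ell\otimes U_\ell$ and $e(F_\ell)=e(F)$. Applying $\cM_\ell$ to (R1), we find
\begin{equation}\label{moll}
dU_\ell=\Big(\cL F_\ell+\cA U_\ell+f^\ell+\sum_k\cT_kr_k^\ell\Big)dt+\sum_k(\cT_kU_\ell+r_k^\ell)\,d\beta^k+\cM_\ell\,dW,
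\end{equation}
where
\[
r_k^\ell=[\cM_\ell,\cT_k]U,\qquad f^\ell=\tfrac12\sum_k[[\cM_\ell,\cT_k],\cT_k]U .
\]
Lemma \ref{comm}, \eqref{moment} and dominated convergence show that, as $\ell\to0$,
\begin{equation}\label{err1}
\EE\|U_\ell(\rho)-U(\rho)\|^2+\EE\int_0^T\Big(\|f^\ell\|^2+\sum_k\|r^\ell_k\|^2\Big)dt+\|(\cM_\ell-1)Q^{1/2}\|_{HS}^2\to0 .
\end{equation}

\subsubsection{Freezing the stress}
For fixed $\ell$ define
\[
R=1_{\{t>\rho\}}(F_\ell-U_\ell\otimes U_\ell),\qquad\gamma=\cE_U-\theta-\tfrac12\|U_\ell\|^2 .
\]
We have $R\geq0$ and $\|R\|_m\leq C_\ell\,\cE_U$ a.e. By \eqref{gap}, $e(R)\leq\gamma$ a.e.\ on $\{t>\rho\}$. The process $\gamma$ is continuous, so it is nonnegative on $(\rho,T]$.

Let $\Delta t=T/M$ with $M\in\mathbb{N}$, and put $t_j=j\Delta t$. On $\{\rho\leq t_{j-1}\}$ define the average over the preceding interval,
\[
\bar R_j=\frac1{\Delta t}\int_{t_{j-1}}^{t_j}R\,dt .
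\]
Set $\bar R_j=0$ off this event and for $j=0$. Then $\bar R_j$ is $\cF_{t_j}$-measurable. As $M\to\infty$, the process $\sum_j\bar R_j1_{(t_j,t_{j+1}]}$ converges to $R$ in $L^2(\Omega\times(0,T);H^m)$. Indeed, lagged averages converge in $L^2$, and the indicator of $\{\rho\leq t_{j-1}\}$ removes at most one nonzero term.

Choose a sequence of smooth positive definite fields that is dense, for the $H^m$ norm, among the nonnegative ones. On $\{\rho\leq t_{j-1}\}$, let $R_j$ be the first of its initial $L$ members that lies within $\Delta t$ of $\bar R_j$, if there is one. In all other cases let $R_j=0$. By dominated convergence we can choose $L$ so that $\EE\|R_j-\bar R_j\|_m^2\leq2(\Delta t)^2$ for all $j$.

The resulting step stress $\hat R$ vanishes for $t\leq\rho$. On $(\rho,T]$, the quantity $e(\hat R)-\gamma$ is at most $C\Delta t$ plus the oscillation of $\gamma$ over intervals of length $2\Delta t$. Hence, as $M\to\infty$,
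\begin{equation}\label{err2}
\EE\int_0^T\|\hat R-R\|_m^2\,dt\to0,\qquad\sup\big(e(\hat R)-\gamma\big)_+=o(1).
\end{equation}

We now select a sequence indexed by $n$, and again suppress the index. First take $\ell=1/n$. Next take $M$ large, using \eqref{err2}. Finally take a sufficiently late term of the sequence that Proposition \ref{waves} provides for $\hat R$. In this order we can arrange that, as $n\to\infty$,
\begin{gather}
\EE\int_0^T\Big(\|R-\chi^2\hat R\|_m^2+\sum_k\|r_k\|^2\Big)dt\to0,\label{err3}\\
\sup\Big[\big(e(\hat R)-\gamma\big)_++(1+\|U_\ell\|_{L^\infty})\|v\|_{L^1}+\|S\|_{L^1}+\|v\otimes v-\chi^2\hat R\|_{2-m}\Big]=o(1).\label{err4}
\end{gather}
For \eqref{err3} we used the deterministic bound on $r_k$ and dominated convergence.

\subsubsection{The new solution and its stress}
Let $z$ be given by Lemma \ref{linear} with the data
\[
z_\rho=U_\ell(\rho)-U(\rho),\qquad f=f^\ell+\cL(R-\chi^2\hat R),\qquad\Psi=\cM_\ell-1,
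\]
and with $r_k^\ell+r_k$ in the role of $r_k$. By \eqref{err1} and \eqref{err3}, $\sup\|z\|=o(1)$. Define
\[
V=U\ \text{ on }[0,\rho],\qquad V=U_\ell+v-z\ \text{ on }[\rho,T].
\]
The two definitions agree at $\rho$, because $v(\rho)=0$. Add \eqref{moll} and \eqref{veq}, subtract the equation for $z$, and use $F_\ell=U_\ell\otimes U_\ell+R$. On $[\rho,T]$ this gives
\[
dV=\big[\cL(U_\ell\otimes U_\ell+v\otimes v+S)+\cA V\big]dt+\sum_k\cT_kV\,d\beta^k+dW .
\]
Put $G=F$ up to $\rho$. After $\rho$ put
\[
S'=U_\ell\otimes U_\ell+v\otimes v+S-V\otimes V,\qquad G=V\otimes V+S'+|S'|\Id .
\]
Then $G\geq V\otimes V$, and by \eqref{structure} the pair $(V,G)$ satisfies (R1) on $[0,T]$.

It remains to compare $e(G)$ with $\cE_V$. By \eqref{err4} and $\gamma\geq0$, uniformly on $(\rho,T]$,
\[
\tfrac12\|U_\ell+v\|^2=\tfrac12\|U_\ell\|^2+\chi^2e(\hat R)+o(1)\leq\cE_U-\theta+o(1).
\]
In particular $\sup\|U_\ell+v\|$ is bounded in probability. Since
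\[
\|S'\|_{L^1}\leq\|S\|_{L^1}+2\|U_\ell\|_{L^\infty}\|v\|_{L^1}+\|z\|\big(2\|U_\ell+v\|+\|z\|\big),
\]
we obtain, uniformly on $(\rho,T]$,
\begin{equation}\label{final1}
0\leq e(G)-\tfrac12\|V\|^2\leq N\|S'\|_{L^1}=o(1),\qquad e(G)\leq\cE_U-\theta+o(1).
\end{equation}

Next, $\sup\|V-U\|$ is bounded in probability, and
\begin{equation}\label{final2}
\sup\|V-U\|_{-m}\lesssim\sup\big(\ell\|U\|+\|v\|_{L^1}+\|z\|\big)=o(1).
\end{equation}
The operator $Q^{1/2}$ is compact. So for each $\epsilon>0$ there is $C_\epsilon$ with $\|Q^{1/2}y\|\leq\epsilon\|y\|+C_\epsilon\|y\|_{-m}$ for all $y\in H$. The quadratic variation $\int_0^T\|Q^{1/2}(V-U)\|^2dt$ of $\cE_V-\cE_U$ is therefore $o(1)$, and
\begin{equation}\label{final3}
\sup|\cE_V-\cE_U|=o(1).
\end{equation}
Finally, after $\rho$ we have
\[
G-F=(F_\ell-F)+(\chi^2\hat R-R)+(v\otimes v-\chi^2\hat R)+S+|S'|\Id .
\]
By \eqref{err3}, \eqref{err4} and \eqref{final1}, the right side tends to zero in $H^{2-m}$, in measure on $\Omega\times(0,T)$.

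\subsubsection{Concluding the proof of Proposition \ref{step}}
Define the stopping time
\[
\tau=T\wedge\inf\Big\{t\in[\rho,T]:\ \int_\rho^t\big(e(G)-\cE_V\big)_+ds>0\Big\}.
\]
Then $(V,G)$ is a relaxed solution on $[0,\tau]$. Let $(U_n,F_n)\in\cS$ be a restart of it at $\tau$. Since $\theta>0$ is fixed, \eqref{final1} and \eqref{final3} give $\bP(\tau=T)\to1$.

From \eqref{final1}, \eqref{final2} and the convergence of $G$, we conclude that in measure on $\Omega\times(0,T)$
\begin{gather*}
(U_n,F_n)\to(U,F)\quad\text{in }H^{-m}\times H^{2-m},\\
e(F_n)-\tfrac12\|U_n\|^2\to1_{\{t<\rho\}}\big(e(F)-\tfrac12\|U\|^2\big).
\end{gather*}
Let $T\to\infty$ and take a diagonal sequence. Then both limits hold in $\bm$-measure, with the original stopping time $\rho$. As $\cS$ is bounded in $\cX$, the first limit implies weak convergence in $\cX$. By \eqref{moment}, the sequence in the second limit is bounded in $L^2(\bm)$, so its integrals converge. This proves Proposition \ref{step}. \qed

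\section{Appendix}

\subsection{Proof of Proposition \ref{compact}}\label{A1}
For fixed smooth $\phi$, the linear maps
\begin{equation}\label{maps}
V\mapsto\int_0^\cdot\langle V,dW\rangle,\qquad V\mapsto\int_0^\cdot\langle V,\phi\rangle\,d\beta^k,\qquad V\mapsto\int_0^\cdot\langle V,\phi\rangle\,ds
\end{equation}
are bounded from progressively measurable elements of $L^2(\bm;H)$ to $L^2(\bm)$. For the first two this is It\^o's isometry, and for the third it is Young's convolution inequality. The third map is likewise bounded on $L^2(\bm;H^{2-m})$. Hence all of them are weakly continuous.

It follows that (R1), tested with a countable dense family of trigonometric polynomials, passes to weak limits as an identity that holds a.e. So does (R2), because the set \eqref{cone} is closed and convex and $e(F)-\cE_U$ is affine.

Suppose that a pair $(U,F)\in\cX$ satisfies (R1) and (R2) in this a.e.\ sense. The right side of (R1) is a continuous adapted $H^{-m}$-valued process equal to $U$ a.e., and we replace $U$ by it. By lower semicontinuity, $\frac12\|U(t)\|^2\leq\cE_U(t)$ for all $t$. The paths are therefore locally bounded and weakly continuous in $H$, and $(U,F)\in\cS$. This shows that the bounded convex set $\cS$ is weakly closed, and hence compact.

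To prove (1), suppose first that $\|U(\tau)\|$ is bounded by a constant on $\{\tau<\infty\}$. For $t\geq\tau$ solve the following equation in $P_nH$:
\[
dV^n=P_n\cL(V^n\otimes V^n)\,dt+\sum_kP_n\cT_kV^n\circ d\beta^k+P_n\,dW,\qquad V^n(\tau)=P_nU(\tau).
\]
Put $V^n=0$ before $\tau$. For $\tau=0$ these are the Fourier--Galerkin approximations. It\^o's formula, \eqref{structure} and the skew-symmetry of $\cT_k$ give
\begin{equation}\label{galE}
\tfrac12\|V^n(t)\|^2\leq\tfrac12\|U(\tau)\|^2+\int_\tau^t\langle V^n,dW\rangle+\tfrac{t-\tau}2\Tr Q\qquad(t\geq\tau).
\end{equation}
As in \eqref{moment}, this excludes explosion and bounds $(V^n,V^n\otimes V^n)$ in $\cX$.

Let $(V,G)$ be a weak limit point. The It\^o correction, tested with a trigonometric polynomial $\phi\in H$, equals $\frac12\sum_k\langle V^n,\cT_kP_n\cT_k\phi\rangle$ for large $n$, and $\cT_kP_n\cT_k\phi\to\cT_k^2\phi$ in $H$. The argument above therefore applies on $\{t\geq\tau\}$. After modification, $(V,G)$ solves the relaxed equation from the datum $U(\tau)$ at time $\tau$. It satisfies $G\geq V\otimes V$ and
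\[
e(G)\leq\tfrac12\|U(\tau)\|^2+\int_\tau^t\langle V,dW\rangle+\tfrac{t-\tau}2\Tr Q\quad\text{a.e.\ on }\{t>\tau\}.
\]

In general, split $\{\tau<\infty\}$ into the $\cF_\tau$-measurable events $\{j\leq\|U(\tau)\|<j+1\}$, and carry out the construction on each of them. Let $(U',F')$ equal $(U,F)$ up to $\tau$ and $(V,G)$ afterwards. The right side of the last display equals $\cE_{U'}(t)-D_U(\tau)$, and $D_U(\tau)\geq0$. This proves (1). The case $\tau=0$ gives the remaining assertion in (2). \qed

\subsection{Proof of Lemma \ref{linear}}
Let $z^n$ solve the equation of the lemma with $\cT_k$ replaced by $P_n\cT_kP_n$ everywhere, including in $\cA$, and with $z_\rho,f,r_k,\Psi$ replaced by $P_nz_\rho,P_nf,P_nr_k,P_n\Psi$. By skew-symmetry, all terms containing $\cT_k$ cancel in It\^o's formula:
\[
d\|z^n\|^2=\Big(2\langle z^n,f\rangle+\sum_k\|P_nr_k\|^2+\|P_n\Psi Q^{1/2}\|_{HS}^2\Big)dt+2\sum_k\langle z^n,r_k\rangle\,d\beta^k+2\langle z^n,\Psi\,dW\rangle .
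\]
The Burkholder--Davis--Gundy and Young inequalities give the stated estimate for $z^n$, uniformly in $n$.

Extend $z^n$ by zero before $\rho$, take a weak limit in $L^2(\Omega\times(0,T);H)$, and pass to the limit in the equation using \eqref{maps}. The functional $z\mapsto\EE\operatorname{ess\,sup}_t\|z(t)\|^2$ is convex and lower semicontinuous, so the estimate persists. The modification that is continuous in $H^{-m}$ on $[\rho,T]$ is then bounded and weakly continuous in $H$. \qed

\subsection{Weak-strong uniqueness}
For completeness we include the standard relative energy argument; cf.\ \cite{BDS11,BM21,HZZ22}.

\begin{proposition}\label{WS}
Suppose that $W$ is a Wiener process in $H^m$. Let $V$ be an adapted solution of \eqref{main} up to a finite stopping time $\tau$, with continuous paths in $H^{m+2}$. Then every admissible solution $U$ with the same datum equals $V$ on $[0,\tau]$.
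\end{proposition}

\begin{proof}
Take $E_0=\frac12\|\Uin\|^2$ and set
\[
\Theta=\cE_U+\tfrac12\|V\|^2-\langle U,V\rangle=D_U+\tfrac12\|U-V\|^2 .
\]
Apply It\^o's formula to $\|V\|^2$ and to the pairing of $U\in H^{-m}$ with $V\in H^m$. The martingale terms, the trace terms and the terms containing $\cT_k$ cancel. Polarizing the second identity in \eqref{structure}, we obtain
\[
\Theta'=-\langle\cL(U\otimes U),V\rangle-\langle\cL(V\otimes V),U\rangle=-\big\langle\cL\big((U-V)\otimes(U-V)\big),V\big\rangle\lesssim\|V\|_{C^2}\,\Theta .
\]
Since $\Theta(0)=0$, Gr\"onwall's lemma applied to each path gives $\Theta\equiv0$ on $[0,\tau]$.
\end{proof}

\end{document}
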